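\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\ddbar}{i\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\PSH}{PSH}

\begin{document}

\title[K\"ahler-Ricci flow on blowups]{A short proof of Guo's theorem on the K\"ahler-Ricci flow on blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Guo proved that when the K\"ahler-Ricci flow blows down a divisor to a smooth submanifold, the potentials stay uniformly H\"older continuous and the sequential Gromov-Hausdorff limits are homeomorphic to the base. We give a short proof of this theorem. It needs no gradient estimate, no upper bound for the scalar curvature, and no estimate for the diameters of the fibers.
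\end{abstract}

\maketitle

\section{Introduction}

Hamilton's Ricci flow \cite{H} preserves the class of K\"ahler metrics, and on this class it becomes a parabolic Monge-Amp\`ere equation \cite{C}. According to the program of Song and Tian \cite{ST2}, its finite time singularities should realize, in the Gromov-Hausdorff sense, the contractions of the minimal model program. Song and Weinkove \cite{SW1,SW2} confirmed this for divisors that are blown down to points, and Guo \cite{G} treated divisors that are blown down to submanifolds.

Much more general results are now available. When the volume does not collapse, the diameter is bounded by the work of Guo, Phong, Song and Sturm \cite{GPSS}, and the Gromov-Hausdorff limit is unique by the work of Li and Zhang \cite{LZ}. For an arbitrary finite time singularity, Jian and Song \cite{JS2} prove H\"older estimates and convergence to a space homeomorphic to the base. Their proof rests on their Type~I bound for the scalar curvature \cite{JS1} and on heat kernel estimates. The aim of this note is to show that Guo's theorem has a brief and elementary proof.

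Let $Y$ be a compact connected K\"ahler manifold of dimension $n$, and let $\pi:X\to Y$ be its blowup along a closed complex submanifold $N$ of codimension $k$. We write $E=\pi^{-1}(N)$ and identify $X\setminus E$ with $Y\setminus N$. Let $\omega=\omega_t$ solve
\begin{equation}\label{eq:KRF}
\partial_t\omega=-\Ric(\omega),\qquad \omega|_{t=0}=\omega_0,
\end{equation}
on $X$. By \cite{TZ}, the solution exists on $[0,T)$, where $T$ is the supremum of the times at which $[\omega_0]+tK_X$ is K\"ahler; here $K_X$ stands for the class $-[\Ric(\omega_0)]$. Our hypothesis is that $T<\infty$ and
\[
[\omega_0]+TK_X=[\chi],\qquad \chi:=\pi^*\omega_Y,
\]
for a K\"ahler metric $\omega_Y$ on $Y$. This forces $k\ge2$, since the class at time $T$ is not K\"ahler. Put $\hat\omega_t=\frac{T-t}{T}\omega_0+\frac tT\chi$, and let $\Omega$ be the volume form of mass one with $\ddbar\log\Omega=\frac1T(\chi-\omega_0)$. Then $\omega_t=\hat\omega_t+\ddbar\varphi_t$, where $\varphi=\varphi_t$ solves
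\begin{equation}\label{eq:MA}
\dot\varphi=\log\frac{(\hat\omega_t+\ddbar\varphi)^n}{\Omega},\qquad \varphi_0=0 .
\end{equation}
We denote by $d_t$ and $d_Y$ the distance functions of $\omega_t$ and $\omega_Y$.

\begin{theorem}[Guo {\cite[Theorem 1.1]{G}}]\label{thm:main}
There are constants $C>0$ and $\delta,\delta_0\in(0,1)$, depending only on $\pi$, $\omega_0$ and $\omega_Y$, with the following properties.
\begin{enumerate}
\item We have $\|\varphi_t\|_{C^\delta(X,\omega_0)}\le C$ for all $t<T$. As $t\to T^-$, $\varphi_t$ converges in $C^\delta$ to a function $\varphi_T\in\PSH(X,\chi)$. Moreover, $\varphi_T=\bar\varphi_T\circ\pi$ with $\bar\varphi_T\in\PSH(Y,\omega_Y)\cap C^{\delta_0}(Y,\omega_Y)$.

\item The metrics $\omega_t$ tend to $\omega_T:=\chi+\ddbar\varphi_T$ as currents on $X$, and in $C^\infty_{\rm loc}(X\setminus E)$.

\item $\diam(X,\omega_t)\le C$ for all $t<T$.

\item Every sequence $t_i\to T^-$ has a subsequence along which $(X,\omega_{t_i})$ has a compact Gromov-Hausdorff limit $(Z,d_Z)$.

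\item For $y,y'\in Y\setminus N$, let $d_T(y,y')$ be the infimum of the $\omega_T$-lengths of $\gamma\setminus N$, taken over the piecewise smooth curves $\gamma$ from $y$ to $y'$ that meet $N$ finitely often. Then $d_T$ extends continuously to a metric on $Y$, and $(Y,d_T)$ is the metric completion of $(Y\setminus N,\omega_T)$. There is a homeomorphism $(Z,d_Z)\to(Y,d_T)$ that restricts to a local isometry from a dense open subset $Z^\circ\subset Z$ onto $Y\setminus N$.
\end{enumerate}
\end{theorem}

Like \cite{G}, we start from the second order estimate of Song and Weinkove, which says that $\omega$ blows up at most like $\dist(\cdot,E)^{-2\beta}$ for some $\beta<1$. From that point on we make no further computation along the flow. There are two main simplifications.

First, we use coordinates in which every axis is transverse to $E$. On each coordinate disc the Laplacian of $\varphi_t$ is then bounded in $L^p$ for some $p>1$, and in real dimension two this gives a H\"older bound. This replaces the gradient estimate for $(T-t)\dot\varphi+\varphi$ in \cite{G} and the Type~I estimate in \cite{JS2}.

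Second, every uniform limit of the distances $d_t$ lies between $c\,d_Y$ and $d_T$, and $d_T$ is at most a constant times a power of $d_Y$. Thus the collapse of the fibers follows from the H\"older continuity of $\bar\varphi_T$, and $Z$ is simply $Y$ with a new metric. This removes the fiber diameter estimates used in \cite{G,JS2}, as well as the construction and analysis of a map from an abstract limit space to $Y$ in \cite{G}.

The principle that H\"older potentials give H\"older distances is due to Y.~Li \cite{Li}. It is used away from $N$ in \cite{G}, and it is applied to $d_t$ in \cite{JS2}. The origin of each borrowed step is indicated where it occurs, and each is proved here. Apart from textbook material, we quote only the standard facts listed at the start of Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

Write $\Box=\partial_t-\tr_\omega\ddbar$. The letters $c$ and $C$ denote positive constants independent of $t$. We use three standard facts about \eqref{eq:KRF}.
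\begin{enumerate}
\item[(a)] The scalar curvature satisfies $\Box R=|\Ric|^2\ge0$, so $R\ge-C$.

\item[(b)] If $\theta$ is a fixed K\"ahler metric with bounded curvature on an open subset of $X$, then on that subset
\begin{equation}\label{eq:trace}
\Box\log\tr_\omega\theta\le C\tr_\omega\theta,\qquad
\Box\log\tr_\theta\omega\le C\tr_\omega\theta .
\end{equation}
These are the pointwise Chern-Lu and Aubin-Yau inequalities \cite{ST1,Y,C}; see also \cite[\S2]{SW1}. They apply to $\omega_0$ on $X$ and to $\chi$ on $X\setminus E$.

\item[(c)] If $c\,\omega_0\le\omega\le C\omega_0$ on $U\times[0,T)$ with $U$ open, then on compact subsets of $U$ all derivatives of $\omega_t$ are bounded uniformly in $t$ \cite[Corollary 1.2]{ShW}.
\end{enumerate}

The following bounds are well known \cite{TZ,SW1}.

\begin{lemma}\label{lem:basic}
We have $|\varphi|\le C$, $\dot\varphi\le C$ and $\omega\ge c_0^2\,\chi$ for a constant $c_0>0$.
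\end{lemma}

\begin{proof}
Differentiating \eqref{eq:MA} gives $\ddot\varphi=-R\le C$. Hence $\dot\varphi$, $\varphi$ and $\Phi:=(T-t)\dot\varphi+\varphi+nt$ are bounded above. Since $\Box\dot\varphi=\frac1T\tr_\omega(\chi-\omega_0)$ and $\Box\varphi=\dot\varphi-n+\tr_\omega\hat\omega_t$, we have
\[
\Box\Phi=\tr_\omega\chi\ge0 .
\]
So $\Phi$ is bounded below, and therefore so is $\varphi=\Phi-(T-t)\dot\varphi-nt$.

As $d\pi$ is nowhere zero, $\log\tr_\omega\chi$ is smooth on $X$. For large $A$, \eqref{eq:trace} gives $\Box(\log\tr_\omega\chi-A\Phi)\le0$ on $X\setminus E$, and hence on $X$. The maximum principle yields $\tr_\omega\chi\le C$.
\end{proof}

\subsection{The geometry of the blowup}
Each point of $N$ is the center of a coordinate ball $V$, with coordinates $w=(w',w'')\in\mathbb C^k\times\mathbb C^{n-k}$, such that $N\cap V=\{w'=0\}$ and
\begin{equation}\label{eq:model}
\pi^{-1}(V)=\{(w,\ell)\in V\times\mathbb P^{k-1}:\ w'\in\ell\},\qquad \pi(w,\ell)=w .
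\end{equation}
The line bundle $\mathcal O(-E)$ has a smooth Hermitian metric whose curvature form $\Theta$ is positive along the fibers of $E\to N$. These fibers give exactly the null directions of $\chi$, so $\Theta+A\chi$ is K\"ahler for large $A$. This is the usual proof that $X$ is K\"ahler \cite[\S3.3.3]{V}. Let $\sigma$ be the squared norm of the defining section of $\mathcal O(E)$ in the dual metric. Then
\begin{equation}\label{eq:sigma}
\ddbar\log\sigma=\Theta\ge c\,\omega_0-C\chi\qquad\text{on }X\setminus E .
\end{equation}

\begin{lemma}\label{lem:smooth}
The function $\sigma\tr_\chi\omega$ extends to a smooth positive function on $X\times[0,T)$.
\end{lemma}

\begin{proof}
After a permutation of $w_1,\dots,w_k$, a given point of $E$ has coordinates $z$ in which $w_j=z_1z_j$ for $2\le j\le k$, and $w_j=z_j$ for the other $j$. Here $E=\{z_1=0\}$, so $\sigma/|z_1|^2$ is smooth and positive. The vector fields $\xi_j=z_1\,\partial/\partial w_j$ are holomorphic across $E$, because
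\[
\xi_1=z_1\partial_{z_1}-\sum_{j=2}^k z_j\partial_{z_j},\qquad
\xi_j=\partial_{z_j}\ \ (2\le j\le k),\qquad
\xi_j=z_1\partial_{z_j}\ \ (j>k).
\]
If $g$ and $g_Y$ are the Hermitian metrics of $\omega$ and $\omega_Y$, then
\[
\sigma\tr_\chi\omega=\frac{\sigma}{|z_1|^2}\sum_{i,j} (g_Y^{i\bar j}\circ\pi)\,g(\xi_i,\bar\xi_j).
\]
The right side is smooth. It is positive because $\xi_2$ does not vanish.
\end{proof}

\section{The proof of the main theorem}

We begin with the estimate of \cite[Lemma 2.5]{SW1} and \cite[Lemma 3.1]{G}. The test function is theirs, with two terms deleted. Lemma~\ref{lem:smooth} makes the extra barrier at $E$ unnecessary, and the bound on $\tr_\omega\chi$ makes the potential term unnecessary.

\begin{lemma}\label{lem:upper}
There is $\beta\in(0,1)$ such that $\omega\le C\sigma^{-\beta}\omega_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:smooth}, the function
\[
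Q=\log\tr_{\omega_0}\omega+m\log(\sigma\tr_\chi\omega)
\]
is smooth on $X\times[0,T)$ for every $m>0$. By \eqref{eq:trace} and \eqref{eq:sigma},
\[
\Box Q\le(C-cm)\tr_\omega\omega_0+Cm\tr_\omega\chi
\]
on $X\setminus E$, and hence on $X$. Fix $m\ge C/c$. Then $\Box Q$ is bounded above by Lemma~\ref{lem:basic}, and the maximum principle gives $Q\le C$. Since $\chi\le C\omega_0$, we have $\tr_{\omega_0}\omega\le C\tr_\chi\omega$. Therefore $\sigma^m(\tr_{\omega_0}\omega)^{m+1}\le C$, and we take $\beta=m/(m+1)$.
\end{proof}

The H\"older estimate for the potentials now reduces to one complex variable.

\begin{lemma}\label{lem:holderX}
There is $\alpha\in(0,1)$ such that $\|\varphi_t\|_{C^\alpha(X,\omega_0)}\le C$ for all $t<T$.
\end{lemma}

\begin{proof}
Each point of $X$ is the center of a coordinate polydisc $\{|z_j|\le2\}$ on which
\[
\sigma\ge c\,|z_1+\dots+z_n|^2 .
\]
Indeed, at a point of $E$ we choose coordinates with $E=\{z_1+\dots+z_n=0\}$, and at any other point we choose a polydisc disjoint from $E$. Freeze all the coordinates but one, and call that one $\zeta$. Since $-C\omega_0\le\ddbar\varphi\le C\sigma^{-\beta}\omega_0$, on the resulting disc $\{|\zeta|\le2\}$ we have
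\[
|\varphi|\le C,\qquad |\varphi_{\zeta\bar\zeta}|\le C|\zeta-\zeta_0|^{-2\beta},
\]
where $-\zeta_0$ is the sum of the frozen coordinates.

Fix $p\in(1,2)$ with $p\beta<1$. Then $\varphi_{\zeta\bar\zeta}$ is bounded in $L^p$ of the disc, uniformly in $t$ and in the frozen coordinates. The interior $W^{2,p}$ estimate for the Laplacian and the Sobolev embedding in the plane \cite[Theorems 9.11 and 7.26]{GT} bound $\varphi$ in $C^\alpha(\{|\zeta|\le1\})$, with $\alpha=2-2/p$. Changing one coordinate at a time, we obtain a $C^\alpha$ bound on the unit polydisc. Finitely many such polydiscs cover $X$.
\end{proof}

By Lemma~\ref{lem:basic}, $\varphi_t-Ct$ is bounded and nonincreasing in $t$, so $\varphi_t$ has a pointwise limit $\varphi_T$. By Lemma~\ref{lem:holderX}, $\varphi_T\in C^\alpha$ and the convergence holds in $C^\delta$ for every $\delta<\alpha$. Consequently $\omega_t\to\omega_T$ as currents, and $\omega_T\ge c_0^2\chi$. On compact subsets of $X\setminus E$, Lemmas~\ref{lem:basic} and~\ref{lem:upper} show that $\omega_t$ is uniformly equivalent to $\omega_0$. By fact (c), the convergence is smooth there. This proves (2), and also (1) except for its last assertion, which is the next lemma. For other versions of this descent argument, see \cite[Lemma 3.4]{G} and \cite[Lemma 3.1]{DV}.

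\begin{lemma}\label{lem:holderY}
We have $\varphi_T=\bar\varphi_T\circ\pi$ with $\bar\varphi_T\in\PSH(Y,\omega_Y)\cap C^{\alpha/2}(Y,\omega_Y)$.
\end{lemma}

\begin{proof}
The form $\chi$ vanishes on each fiber $\pi^{-1}(y)\cong\mathbb P^{k-1}$ with $y\in N$. So $\varphi_T$ is plurisubharmonic on the fiber, hence constant on it. Thus $\varphi_T$ descends to a continuous function $\bar\varphi_T$. This function is $\omega_Y$-plurisubharmonic off the analytic set $N$, and therefore on all of $Y$.

The H\"older bound needs proof only near $N$. The set \eqref{eq:model} is a submanifold of $V\times\mathbb P^{k-1}$, so after shrinking $V$ we have
\begin{equation}\label{eq:ambient}
|\varphi_T(w,\ell)-\varphi_T(v,\tilde\ell)|\le C\big(|w-v|+\angle(\ell,\tilde\ell)\big)^\alpha ,
\end{equation}
where $\angle(\ell,\tilde\ell)\in[0,\pi/2]$ is the angle between the two lines. Let $r=|w-v|\in(0,1]$. If $|w'|\ge\sqrt r$, then because $v'\in\tilde\ell$,
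\[
\sin\angle(\ell,\tilde\ell)=\frac{\dist(w',\tilde\ell)}{|w'|}\le\frac{|w'-v'|}{|w'|}\le\sqrt r,
\]
and \eqref{eq:ambient} gives $|\bar\varphi_T(w)-\bar\varphi_T(v)|\le Cr^{\alpha/2}$. If $|w'|<\sqrt r$, then $w$ and $v$ lie within $2\sqrt r$ of the point $y=(0,w'')\in N$. We apply \eqref{eq:ambient} to the pair $(w,\ell),(y,\ell)$ and to the pair $(v,\tilde\ell),(y,\tilde\ell)$. Since $\varphi_T(y,\ell)=\varphi_T(y,\tilde\ell)$, the same bound follows.
\end{proof}

Next we pass from potentials to distances. The following lemma is due to Li \cite{Li} when $S$ is empty; see \cite{GGZ} for singular metrics. The proof by averaging over broken lines is that of Guo, Song and Sturm \cite{GSS}.

\begin{lemma}\label{lem:Li}
Let $(M,\theta)$ be a compact connected K\"ahler manifold of dimension $n$, and let $S\subset M$ be a closed complex submanifold of positive codimension, possibly empty. Let $\omega'=\eta+\ddbar u$ be a positive current on $M$ that is a K\"ahler metric on $M\setminus S$. Assume that $\eta$ is smooth, $\eta\le A\theta$, and $\|u\|_{C^a(M,\theta)}\le A$ for some $a\in(0,1)$. Then any two points $x_1,x_2\in M\setminus S$ are joined in $M\setminus S$ by a curve of $\omega'$-length at most $C\,d_\theta(x_1,x_2)^{a/2}$, where $C=C(M,\theta,a,A)$.
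\end{lemma}

\begin{proof}
By inserting a bounded number of intermediate points off $S$, we may assume that $x_1$ and $x_2$ are close together and well inside one of finitely many fixed charts. In this chart, traces, Laplacians and balls are Euclidean. Let $f=\tr\omega'$, which is defined off $S$. Given a small ball $B$ with center $b$ and radius $\rho$, take a cutoff function $0\le\psi\le1$, equal to $1$ on $B$ and supported in $2B$, with $|\Delta\psi|\le C\rho^{-2}$. Since $\omega'$ is a positive current,
\[
\int_{B\setminus S}f\le\int\psi\tr\eta+\int\big(u-u(b)\big)\Delta\psi\le C\rho^{2n-2+a}.
\]
By the Cauchy-Schwarz inequality, the mean of $\sqrt f$ over $B$ is at most $C\rho^{a/2-1}$.

Now let $r=|x_1-x_2|$, and consider the broken lines $[x_1,z]\cup[z,x_2]$ with $z\in B(x_1,r)$. Almost all of them avoid $S$, since the real cone over $S$ with vertex $x_j$ has dimension at most $2n-1$. The $\omega'$-length of $[x_j,z]$ is at most
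\[
Cr\int_0^1\sqrt f\,\big(x_j+s(z-x_j)\big)\,ds .
\]
As $z$ ranges over $B(x_1,r)$, the point $x_j+s(z-x_j)$ ranges over a ball of radius $sr$. So the mean length of the broken lines is at most $Cr\int_0^1(sr)^{a/2-1}\,ds\le Cr^{a/2}$. Hence some broken line avoiding $S$ has length at most $Cr^{a/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove (3), (4) and (5). Let $d^\circ$ be the Riemannian distance of $(Y\setminus N,\omega_T)$. We apply Lemma~\ref{lem:Li} to $\hat\omega_t+\ddbar\varphi_t$ with $(M,S)=(X,\emptyset)$, and to $\omega_Y+\ddbar\bar\varphi_T$ with $(M,S)=(Y,N)$. Together with $\omega_T\ge c_0^2\chi$, this gives
\begin{align}
d_t&\le Cd_0^{\alpha/2}&&\text{on }X,\label{eq:dX}\\
c_0\,d_Y\le d^\circ&\le Cd_Y^{\alpha/4}&&\text{on }Y\setminus N.\label{eq:dY}
\end{align}
The first inequality proves (3).

\smallskip\noindent\emph{The completion.}
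Clearly $d_T\le d^\circ$. Conversely, suppose that a curve meets $N$ finitely often. By \eqref{eq:dY}, we can replace a short arc around each crossing by a curve in $Y\setminus N$ of arbitrarily small $\omega_T$-length. Hence $d_T=d^\circ$. By \eqref{eq:dY} and the triangle inequality, $d_T$ extends continuously to $Y\times Y$, and the extension satisfies the same two bounds. So $d_T$ is a metric inducing the usual topology of $Y$. Since $(Y,d_T)$ is compact and $Y\setminus N$ is dense in it, it is the completion of $(Y\setminus N,\omega_T)$.

\smallskip\noindent\emph{The limit space.}
By \eqref{eq:dX}, the functions $d_t$ are bounded and equicontinuous on $X\times X$. After passing to a subsequence, $d_{t_i}$ converges uniformly to a continuous pseudometric $d_\infty$. We claim that
\begin{equation}\label{eq:squeeze}
c_0\,d_Y(\pi x,\pi x')\le d_\infty(x,x')\le d_T(\pi x,\pi x')\qquad\text{for all }x,x'\in X .
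\end{equation}
The first inequality follows from $\omega_t\ge c_0^2\chi$. For $x,x'\notin E$ the second holds because, by (2), the $\omega_t$-length of a fixed curve in $X\setminus E$ tends to its $\omega_T$-length. It then holds everywhere by continuity.

By \eqref{eq:squeeze}, $d_\infty(x,x')=0$ if and only if $\pi x=\pi x'$. So $d_\infty$ descends to a metric $d_Z$ on $Z:=Y$, and
\[
c_0\,d_Y\le d_Z\le d_T\le Cd_Y^{\alpha/4}.
\]
Thus $(Z,d_Z)$ is compact, and the identity $(Z,d_Z)\to(Y,d_T)$ is a homeomorphism. The surjection $\pi:(X,d_{t_i})\to(Z,d_Z)$ changes distances by at most $\sup|d_{t_i}-d_\infty|$, which tends to zero. This proves (4).

\smallskip\noindent\emph{The local isometry.}
Let $Z^\circ=Y\setminus N$, which is open and dense in $Z$. Given $y\in Z^\circ$, choose $r>0$ so that the closed $d_Y$-ball $K$ of radius $2r$ about $y$ is disjoint from $N$. Then choose an open neighborhood $U\subset B_{d_Y}(y,r)$ of $y$ whose $d_T$-diameter is less than $c_0r$.

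Let $x,x'\in U$. By \eqref{eq:squeeze}, $d_{t_i}(x,x')<c_0r$ for large $i$. A curve that starts at $x$ and leaves $K$ has $\omega_{t_i}$-length at least $c_0r$, so a minimizing $\omega_{t_i}$-geodesic from $x$ to $x'$ stays in $K$. On $K$ we have $\omega_T\le(1+o(1))\,\omega_{t_i}$ by (2). Therefore
\[
d_T(x,x')\le\lim_{i\to\infty}d_{t_i}(x,x')=d_Z(x,x').
\]
Hence $d_Z=d_T$ on $U\times U$, and (5) is proved.
\end{proof}

\end{document}
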